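\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}[2]{{\small\sc #1}~(#2)}

\begin{document}

\title{Fluctuations of a second class particle in the rarefaction fan of Hammersley's process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A second class particle in a rarefaction fan of Hammersley's process has a random asymptotic speed $U$. We prove that its trajectory over times of order $n$, centered at the limiting ray and divided by $2U^{5/6}n^{2/3}$, converges in distribution to a continuous process built from the directed landscape. The limit is independent of $U$. It is the same for a dual second class particle, and for every configuration of sources and sinks that produces a fan. It differs from the limit in the stationary case: its one-point tails are $\exp(-(8/25+o(1))r^3)$, whereas the stationary constant is $8/27$.
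\end{abstract}

\section{Introduction}

The particle system studied here originates in the work of \ct{Hammersley}{1972} on longest increasing subsequences, and received its continuous time form in \ct{Aldous and Diaconis}{1995}. We use the version on the positive quadrant due to \ct{Groeneboom}{2002}. Particles start from points of the $x$-axis, called sources. The quadrant carries a Poisson process of intensity 1, whose points are called $\alpha$-points, and each $\alpha$-point attracts the nearest particle on its right. At certain points of the time axis, called sinks, the leftmost particle is removed.

One additional source at the origin creates a single discrepancy, the second class particle $X_t$. One additional sink creates the dual second class particle $X'_t$. If the sources and sinks are Poisson with intensities $\la$ and $\mu$, and $\la\mu<1$, there is a rarefaction fan $\mu^2<x/t<\la^{-2}$. \ct{Cator and Dobrynin}{2006} found the limit laws of $X_t/t$ and $X'_t/t$ in this case, adapting the argument of \ct{Ferrari and Kipnis}{1995} for TASEP. \ct{Coletti and Pimentel}{2007} showed that $X_t/t$ converges almost surely to a limit $U$, and \ct{Cator and Pimentel}{2013} described the law of $U$ for general initial configurations. The corresponding limit law for ASEP was recently obtained by \ct{Bufetov and Dordzhiev}{2026}.

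Much less is known about $X_t-Ut$. The straightness of longest paths, on which Coletti and Pimentel rely, bounds it by $t^{2/3+\eps}$, but gives neither a lower bound nor a limit law. For the stochastic six-vertex model, \ct{Drillick and Haunschmid-Sibitz}{2024} prove the bound $t^{7/9+\eps}$ and point out that the true fluctuations are unknown. \ct{Rahman and Vir\'ag}{2021} prove a functional limit theorem for the second class particle of TASEP when the initial profile has a diffusive limit that is finite somewhere on each side of the particle. This excludes a macroscopic fan. We know of no limit theorem for $X_t-Ut$ in any of these models.

We will show that
\begin{equation}\label{eq:Xin}
\Xi_n(t)=\frac{X_{nt}-Unt}{2U^{5/6}n^{2/3}},\qquad t\ge0,
\end{equation}
converges in distribution to a continuous process $\Xi$, independent of $U$ (Theorem \ref{thm:main}). This holds throughout the open fan, for both kinds of particle, and for arbitrary sources and sinks whose upper densities satisfy $\la\mu<1$. Since the fan is locally in equilibrium, it is natural to guess that $\Xi$ is the limit known from the stationary case. The final section disproves this by computing the tail exponent of $\Xi(1)$ (Theorem \ref{thm:tail}).

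The difficulty is that the directed landscape only sees a window of speeds of width $n^{-1/3}$, and $U$ falls in a given window with vanishing probability. We therefore slide the initial configuration along the $x$-axis, keeping the $\alpha$-points fixed, and study the rare positions for which the speed falls in the window. Their total length turns out to be proportional to the difference of two Busemann functions, and this difference has a scaling limit. Differentiating in the position of the origin is the idea of Ferrari and Kipnis. The link between differences of passage times and disjoint geodesics comes from \ct{Basu, Ganguly and Hammond}{2021} and \ct{Bates, Ganguly and Hammond}{2022}. The reduction to a bounded part of the initial configuration follows \ct{Cator and Pimentel}{2013}.

\section{Second class particles and longest paths}

Extend the $\alpha$-points to a Poisson process on $\R\times(0,\infty)$. For $p\le q$, let $L(p;q)$ be the largest number of $\alpha$-points of $(p_1,q_1]\times(p_2,q_2]$ on an increasing path. We draw longest paths as polygonal lines. If a longest path from $a$ to $q$ meets one from $b$ to $p$, then exchanging their final parts gives
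\begin{equation}\label{eq:cross}
L(a;p)+L(b;q)\ge L(a;q)+L(b;p).
\end{equation}

Let $N^+$ and $N^-$ be the counting functions of the sources and the sinks, and put
\begin{equation}\label{eq:H}
H^+(x,t)=\max_{0\le z\le x}\{N^+(z)+L(z,0;x,t)\},\qquad
H^-(x,t)=\max_{0\le s\le t}\{N^-(s)+L(0,s;x,t)\}.
\end{equation}
The flux of Hammersley's process is $\max(H^+,H^-)$. An additional source at the origin turns it into $\max(H^++1,H^-)$, so
\begin{equation}\label{eq:X}
X_t=\inf\{x\ge0:H^+(x,t)\ge H^-(x,t)\}.
\end{equation}
The dual particle is given by the same formula with $N^-+1$ in place of $N^-$. All our arguments allow this replacement, so we write $X$ for either particle.

Most of the work concerns a simpler boundary condition. A {\em finite datum} is a pair $h^+,h^-$ of nondecreasing, right-continuous, integer-valued functions on an interval $[0,R]$, such that $h^+-h^-$ is nondecreasing. For a finite datum we set
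\begin{equation}\label{eq:Hfin}
H^\pm(x,t)=\max_{0\le z\le x\wedge R}\{h^\pm(z)+L(z,0;x,t)\}
\end{equation}
and again define $X$ by (\ref{eq:X}).

\begin{lemma}\label{lem:mono}
In both settings $H^+-H^-$ is nondecreasing in $x$ and nonincreasing in $t$, so $X$ is nondecreasing. For a finite datum and $0\le x_1<X_t<x_2$, the trajectory of $X$ up to time $t$ lies between two longest paths that start in $[0,R]\times\{0\}$ and end at $(x_1,t)$ and $(x_2,t)$.
\end{lemma}

\begin{pf}
Let $q$ lie weakly to the right of and below $p$. We need $H^+(q)+H^-(p)\ge H^+(p)+H^-(q)$. If optimal paths for $H^+(p)$ and $H^-(q)$ meet, this follows from (\ref{eq:cross}). They always meet in the setting (\ref{eq:H}). In the setting (\ref{eq:Hfin}) they meet unless their starting points satisfy $z^+<z^-$. In that case we keep both paths and use $h^+(z^-)+h^-(z^+)\ge h^+(z^+)+h^-(z^-)$.

For the second statement, let $p=(x_1,t)$ and let $o$ lie on an optimal path for $H^-(p)$. Then
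\[
H^-(o)=H^-(p)-L(o;p)>H^+(p)-L(o;p)\ge H^+(o),
\]
so $o$ is weakly to the left of the trajectory. In the same way $H^+\ge H^-$ along an optimal path for $H^+(x_2,t)$.
\end{pf}

By direction $u$ we mean $x/t\to u$. Part (i) of the next theorem is from \ct{W\"uthrich}{2002} and \ct{Cator and Pimentel}{2012}. The latter paper also shows that Busemann functions give the unique ergodic multi-class equilibrium with given densities. Part (ii) is the description of that equilibrium by \ct{Ferrari and Martin}{2009}.

\begin{thm}\label{thm:buse}
(i) Fix $u>0$. Almost surely, every point is the start of a semi-infinite longest path with direction $u$, and for all $a,b$ the limit $G^u(a,b)=\lim\,[L(a;q)-L(b;q)]$ exists as $q\to\infty$ in direction $u$. The increments of $G^u$ form a Poisson process of intensity $u^{-1/2}$ along a horizontal line, and of intensity $u^{1/2}$ along a vertical line.

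(ii) Let $\eta^u$ be this Poisson process on the $x$-axis, and let $u_1<u_2$. Then $(\eta^{u_1},\eta^{u_2})$ is distributed as the service times and the departure times of a stationary $M/M/1$ queue with service rate $u_1^{-1/2}$ and arrival rate $u_2^{-1/2}$.
\end{thm}

The direction in which the queue reads the axis will not matter. For $p=(x,t)$ we also define a point measure $\eta^p$ on $(-\infty,x]$, by $\eta^p(a,b]=L(a,0;p)-L(b,0;p)$.

A function $f$ is {\em quasi-convex} if $f(b)\le\max(f(a),f(c))$ whenever $a<b<c$. This property is preserved by suprema and by pointwise limits. A quasi-convex function first decreases and then increases, so its total variation on an interval is at most twice its oscillation there.

\begin{lemma}\label{lem:qc}
For $p=(x,t)$ and $u>0$, the function $y\mapsto G^u((y,0),(0,0))-L(y,0;p)$, whose increments are $\eta^p-\eta^u$, is quasi-convex on $(-\infty,x]$.
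\end{lemma}

\begin{pf}
For $q$ above and to the right of $p$,
\[
L(y,0;q)-L(y,0;p)=\max_{z\le q_1}\{L(y,0;z,t)-L(y,0;x,t)+L(z,t;q)\},
\]
where terms with $z<y$ are $-\infty$. By (\ref{eq:cross}), each term is nonincreasing in $y$ if $z\le x$, and nondecreasing if $z\ge x$. Let $q\to\infty$ in direction $u$.
\end{pf}

Given a finite datum and a point measure $\eta$, let $\phi(\eta)$ be the indicator of
\[
\max_{0\le z\le R}\{h^+(z)-\eta(0,z]\}\ge\max_{0\le z\le R}\{h^-(z)-\eta(0,z]\}.
\]
For $p=(x,t)$ with $x\ge R$, we have $\phi(\eta^p)=1$ exactly when $H^+(p)\ge H^-(p)$.

\begin{lemma}\label{lem:speed}
For a finite datum, $U=\lim X_t/t$ exists almost surely in $[0,\infty]$. For each $u>0$ we have $1_{\{U\le u\}}=\phi(\eta^u)$ almost surely, and $\Phi(u)=P(U\le u)$ is smooth on $(0,\infty)$.
\end{lemma}

\begin{pf}
The value $\phi(\eta)$ depends only on the integers $\eta(0,z]$ at the finitely many jumps $z$ of $h^\pm$. Hence $\phi(\eta^{(ut,t)})=\phi(\eta^u)$ for large $t$. If this value is 1, then $\limsup X_t/t\le u$, and otherwise $\liminf X_t/t\ge u$. Using all rational $u$, we see that $U$ exists. Moreover $1_{\{U<u\}}\le\phi(\eta^u)\le1_{\{U\le u\}}$ almost surely, for each $u$. Conditioning on $\eta^u(0,R]$ shows that $\E\phi(\eta^u)$ is an entire function of $u^{-1/2}$. So $U$ has no atoms in $(0,\infty)$, and the lemma follows.
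\end{pf}

\section{Interfaces in the directed landscape}

The directed landscape $\cL(y,s;x,t)$, $s<t$, was constructed by \ct{Dauvergne, Ortmann and Vir\'ag}{2022}. It is a random continuous function, independent over disjoint time strips, with $\cL(p;q)=\max_z\{\cL(p;z,t)+\cL(z,t;q)\}$ at every intermediate time $t$. Any two points at different times are joined by a geodesic, and (\ref{eq:cross}) holds for $\cL$. Geodesics whose endpoints range over a compact subset of $\{s<t\}$ are equicontinuous. The law of $\cL$ is invariant under translations, reflections in space and in time, and $1{:}2{:}3$ scaling. Up to an affine term that does not affect geodesics, it is also invariant under shears $(x,t)\mapsto(x+wt,t)$.

For $p=(x,t)$ write $p_n=(nt+2n^{2/3}x,nt)$, and define
\[
\cL_n(y,s;x,t)=n^{-1/3}\big[L((y,s)_n;(x,t)_n)-2n(t-s)-2n^{2/3}(x-y)\big].
\]
The following is the Poisson case of Theorems 1.7 and 1.8 in \ct{Dauvergne and Vir\'ag}{2021}.

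\begin{thm}[Dauvergne and Vir\'ag]\label{thm:DV}
Along any sequence $n\to\infty$, copies of the $\alpha$-points can be coupled with $\cL$ so that almost surely the following holds. The functions $\cL_n$ converge to $\cL$ uniformly on compact subsets of $\{s<t\}$. If the rescaled endpoints of a sequence of longest paths converge to points joined by a unique geodesic, then the rescaled paths converge to that geodesic in the Hausdorff metric.
\end{thm}

We also need the following known properties of $\cL$. Let $\cQ=\Q\times\Q_{>0}$.

\begin{thm}\label{thm:facts}
Almost surely:

(i) For each $p\in\cQ$, the geodesic $\gamma_{y,p}$ from $(y,0)$ to $p$ is unique for all but countably many $y$.

(ii) If $\gamma_{y,p}$ is unique and $o$ is an interior point of it, then for $y'$ close enough to $y$, every geodesic from $(y',0)$ to $p$ passes through $o$.

(iii) No point $(y,0)$ is the start of three geodesics that are otherwise pairwise disjoint.

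(iv) For each $w\in\Q$ there is a continuous function $W_w(y,s)$ which, on any compact set, equals $\cL(y,s;wT,T)-\cL(0,0;wT,T)$ for all large $T$. It satisfies
\[
W_w(y,0)=\max_z\{\cL(y,0;z,1)+W_w(z,1)\}.
\]
For fixed $s$, the process $W_w(\cdot,s)-W_w(0,s)$ is a two-sided Brownian motion with variance 2 and drift $2w$.
\end{thm}

Part (i) is the unique geodesic condition of \ct{Rahman and Vir\'ag}{2021}, reversed in time. Part (ii) follows from Lemma 3.3 of \ct{Dauvergne, Sarkar and Vir\'ag}{2022}. For (iv), see Rahman and Vir\'ag, and Theorem 5.1 of \ct{Busani, Sepp\"al\"ainen and Sorensen}{2024}. As for (iii), Theorem 1.5 of \ct{Dauvergne}{2023} says that the set of all such starting points in the plane has dimension 2 in the metric $|x-x'|^{1/2}+|t-t'|^{1/3}$. Their times therefore form a set of Euclidean dimension at most $2/3$, which is Lebesgue null. By stationarity it almost surely misses $0$.

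Write $W_w(y)=W_w(y,0)$ for a direction $w$, and $W_p(y)=\cL(y,0;p)$ for a point $p$. The proof of Lemma \ref{lem:qc} shows that $W_w-W_p$ is quasi-convex. The discrete counterparts are $W^n_p(y)=\cL_n(y,0;p)$ and
\[
W^n_w(y)=n^{-1/3}\big[\hat y+G^{u_n(w)}((\hat y,0),(0,0))\big],\qquad
\hat y=2n^{2/3}y,\quad u_n(w)=1+2wn^{-1/3}.
\]

\begin{lemma}\label{lem:W}
In the coupling of Theorem \ref{thm:DV}, $W^n_w\to W_w$ locally uniformly in probability, for each $w\in\Q$.
\end{lemma}

\begin{pf}
By Donsker's theorem, $W^n_w$ converges in law to a Brownian motion with variance 2 and drift $2w$. Take a subsequential limit in law of $W_w^n$ jointly with $\cL$ and all $W_{w'}$, and call its first coordinate $\tilde W$. It suffices to show that $\tilde W=W_w$.

By Lemma \ref{lem:qc}, $\tilde W-W_p$ is quasi-convex on $\R$ for all $p\in\cQ$. Taking $p=(w'T,T)$ with $T\to\infty$, the same holds for $\tilde W-W_{w'}$. If $w'<w$, this function tends to $-\infty$ at $-\infty$, so it is nondecreasing. If $w'>w$, it is likewise nonincreasing. Thus for $w'<w<w''$, both $\tilde W(y)$ and $W_w(y)$ lie between $W_{w'}(y)$ and $W_{w''}(y)$. The expected distance between these bounds is $2(w''-w')|y|$, which can be made arbitrarily small.
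\end{pf}

For rational $w<w'$, the function $W_{w'}-W_w$ is continuous and nondecreasing. Hence there is a random measure $m$ on $\R^2$ with
\[
m((a,b]\times(w,w'])=(W_{w'}-W_w)(b)-(W_{w'}-W_w)(a),\qquad \E\, m(dy\,dv)=2\,dy\,dv.
\]
Almost surely it charges no vertical line and no rational horizontal line. Call $(y,v)$ {\em good} if it is in the support of $m$ and $\gamma_{y,p}$ is unique for every $p\in\cQ$. By Theorem \ref{thm:facts}(i), $m$-almost every point is good.

\begin{lemma}\label{lem:I}
Almost surely, for each good $(y,v)$ the set $\cQ$ splits into ``left'' and ``right'' points, and there is a continuous function $I_y$ on $[0,\infty)$ with $I_y(0)=y$, such that:

(i) If $p$ is left and $q$ is right, then $\gamma_{y,p}$ and $\gamma_{y,q}$ meet only at time 0. Moreover $\gamma_{y,p}\le I_y$ and $I_y\le\gamma_{y,q}$ on their domains.

(ii) Let $w<v<w'$ be rational. For large rational $T$, the point $(wT,T)$ is left and $(w'T,T)$ is right. If $p$ is left, then $W_p-W_w$ is constant near $y$. If $p$ is right, then $W_p-W_{w'}$ is constant near $y$.
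\end{lemma}

\begin{pf}
Call $p,q\in\cQ$ equivalent if $\gamma_{y,p}$ and $\gamma_{y,q}$ agree on an initial time interval. By uniqueness, geodesics to inequivalent points meet only at time 0. So by Theorem \ref{thm:facts}(iii) there are at most two classes. If $p$ and $q$ are equivalent, apply Theorem \ref{thm:facts}(ii) to a common interior point $o$. This shows that $W_p-W_q$ equals the constant $\cL(o;p)-\cL(o;q)$ near $y$.

Since $(y,v)$ is in the support of $m$, the function $W_{w'}-W_w$ is not constant near $y$. By Theorem \ref{thm:facts}(iv), the points $(wT,T)$ and $(w'T,T)$ are therefore inequivalent for large $T$. So there are exactly two classes. The geodesics of one class lie strictly to the left of those of the other at all common positive times, and we name the classes accordingly. This proves (ii).

For rational $t>0$, let $I_y(t)$ be the boundary between the left and right points at time $t$. The inequalities in (i) hold at rational times, by the ordering just noted. In particular $I_y$ is locally bounded and tends to $y$ at time 0. For rational $s<t$, the value $I_y(s)$ lies between geodesics that end arbitrarily close to $(I_y(t),t)$. By equicontinuity of geodesics, $I_y$ is uniformly continuous on the rationals of any compact subinterval of $(0,\infty)$. It therefore extends continuously.
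\end{pf}

\begin{defi}\label{def:Xi}
The process $\Xi$ is the random element of $C[0,\infty)$ whose law is given by
\[
\E F(\Xi)=\frac12\,\E\int_{[0,1]^2}F\big(t\mapsto I_y(t)-y-vt\big)\,m(dy\,dv).
\]
\end{defi}

Rational translations and shears shift $y$ and $v$, and leave the centered path unchanged. Consequently, for measurable $f\ge0$,
\begin{equation}\label{eq:palm}
\E\int f\big(y,v,t\mapsto I_y(t)-y-vt\big)\,m(dy\,dv)=2\int_{\R^2}\E f(y,v,\Xi)\,dy\,dv.
\end{equation}
The other symmetries of $\cL$ then show that $-\Xi$ and $a^{-2/3}\Xi(a\,\cdot)$, $a>0$, have the same law as $\Xi$.

\section{Fluctuations in a rarefaction fan}

We begin with a finite datum. Translate it to the right by $\hat y=2n^{2/3}y$, without moving the $\alpha$-points. Let $X^y$ be the resulting trajectory and $U^y$ its speed, and put
\[
V_n^y=\tfrac12n^{1/3}(U^y-1),\qquad \pi_n^y(t)=\frac{X^y_{nt}-nt}{2n^{2/3}},\qquad c=2\Phi'(1).
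\]
The next lemma shows that in the limit the datum enters only through the constant $c$.

\begin{lemma}\label{lem:lln}
In the coupling of Theorem \ref{thm:DV}, for rational $a<b$ and $0\le w<w'$,
\[
2n^{1/3}\,{\rm Leb}\{y\in(a,b]:V_n^y\in(w,w']\}\to c\,m((a,b]\times(w,w'])\quad\mbox{in probability.}
\]
\end{lemma}

\begin{pf}
Let $u_1=u_n(w)$ and $u_2=u_n(w')$, and let $\theta_z\eta$ denote $\eta$ as seen from $z$. By Lemma \ref{lem:speed} and Fubini's theorem, the left side almost surely equals
\[
n^{-1/3}\int_{\hat a}^{\hat b}\chi(z)\,dz,\qquad \chi(z)=\phi(\theta_z\eta^{u_2})-\phi(\theta_z\eta^{u_1}).
\]
Let $z_1<z_2<\cdots$ be the points of $\eta^{u_1}-\eta^{u_2}$ to the right of $\hat a$, and let $N$ be the number of them in $(\hat a,\hat b]$. Lemma \ref{lem:W} gives $n^{-1/3}N\to m((a,b]\times(w,w'])$ in probability. We have $\chi(z)=0$ unless $(z,z+R]$ contains some $z_j$. Hence $Y_j=\int_{z_j}^{z_{j+1}}\chi$ satisfies $|Y_j|\le R$, and the integral above differs from $Y_1+\dots+Y_N$ by at most $2R$.

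The $z_j$ are the unused services of the queue in Theorem \ref{thm:buse}(ii). The queue is empty at these times, so they cut $(\eta^{u_1},\eta^{u_2})$ into independent, identically distributed cycles. Thus $(Y_j)$ is stationary, and the ergodic theorem gives
\[
\E Y_j=\frac{\E\chi(0)}{u_1^{-1/2}-u_2^{-1/2}}=\frac{\Phi(u_2)-\Phi(u_1)}{u_1^{-1/2}-u_2^{-1/2}}\to c.
\]
The variable $Y_j$ is determined by cycles $j,\dots,j+k$, unless the last $k$ of these have total length at most $R$. A cycle lasts at least until the next service, and the service rate is at most 1. So this exception has probability at most $P({\rm Pois}(R)\ge k)$. The covariances of $(Y_j)$ are therefore summable uniformly in $n$, and ${\rm Var}(Y_1+\dots+Y_k)\le C_Rk$.

Apply Chebyshev's inequality at the multiples of $\lfloor\eps n^{1/3}\rfloor$, use $|Y_j|\le R$ in between, and let $\eps\downarrow0$. For every $K$ this gives
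\[
n^{-1/3}\max_{k\le Kn^{1/3}}|Y_1+\dots+Y_k-ck|\to0\quad\mbox{in probability.}
\]
Since $n^{-1/3}N$ is tight, we may substitute $k=N$.
\end{pf}

On $\{0<U<\infty\}$, define $\Xi_n$ by (\ref{eq:Xin}), as an element of the Skorokhod space $D[0,\infty)$.

\begin{lemma}\label{lem:finite}
Consider a finite datum. If $F:D[0,\infty)\to[0,1]$ is continuous, and $g$ is continuous with compact support in $(0,\infty)$, then $\E[g(U)F(\Xi_n)]\to\E g(U)\,\E F(\Xi)$.
\end{lemma}

\begin{pf}
Let $J_n(u)=(u,u+2u^{5/6}n^{-1/3}]$. We will show that for every $u>0$,
\begin{equation}\label{eq:local}
|J_n(u)|^{-1}\,\E[F(\Xi_n);U\in J_n(u)]\to\Phi'(u)\,\E F(\Xi).
\end{equation}
The left side is locally bounded in $u$, uniformly in $n$, because $\Phi$ is smooth. Also $\int g(u)|J_n(u)|^{-1}1_{J_n(u)}(u')\,du\to g(u')$ uniformly in $u'$. So integrating (\ref{eq:local}) against $g$ proves the lemma.

The map $(x,t)\mapsto(x/\sqrt u,t\sqrt u)$ preserves the law of the $\alpha$-points and takes finite data to finite data. It replaces $U$ by $U/u$, and leaves (\ref{eq:Xin}) unchanged when $n$ is replaced by $n\sqrt u$. We may therefore take $u=1$.

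Given a sequence $n\to\infty$, use the coupling of Theorem \ref{thm:DV}. Pass to a subsequence along which Lemmas \ref{lem:W} and \ref{lem:lln} hold almost surely for all rational parameters, and fix a realization. Define
\[
M_n=2n^{1/3}\int_0^1 1_{\{0<V_n^y\le1\}}\,\delta_{(y,V^y_n,\pi^y_n)}\,dy.
\]
We record paths at positive rational times, so that $M_n$ is a measure on the compact space $[0,1]^2\times[-\infty,\infty]^{\Q_{>0}}$.

{\em Step 1: the limit of $M_n$.} The total masses are bounded. Let $M$ be a subsequential weak limit. By Lemma \ref{lem:lln}, its $(y,v)$-marginal is $c\,m$ on $[0,1]^2$.

Fix $p=(x,t)\in\cQ$. Let $O$ be an open interval with rational endpoints such that $W_p-W_0$ is constant on a bounded open interval $O'\supset\overline O$. For almost every $y\in O$ with $V^y_n>0$ and $\pi^y_n(t)<x$, we have $\phi(\theta_{\hat y}\eta^{u_n(0)})=0$ and $\phi(\theta_{\hat y}\eta^{p_n})=1$. The two point measures must then differ on $(\hat y,\hat y+R]$. Each point at which they differ accounts for a set of $\hat y$ of length at most $R$. Hence for large $n$, by Lemma \ref{lem:qc},
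\[
M_n\{y\in O,\ \pi(t)<x\}\le R\,{\rm TV}_{O'}(W^n_0-W^n_p)\le2R\,{\rm osc}_{O'}(W^n_0-W^n_p)\to0.
\]
The set on the left is open, so it is $M$-null. In the same way, using $V_n^y\le1$, the set $\{y\in O,\ \pi(t)>x\}$ is $M$-null when $W_p-W_1$ is constant on $O'$.

There are countably many pairs $(p,O)$. By Lemma \ref{lem:I}(ii), for $M$-almost every $(y,v,\pi)$ we therefore have $\pi(t)\ge x$ at all left points $(x,t)$, and $\pi(t)\le x$ at all right points. This says that $\pi=I_y$. So $M_n$ converges weakly to the image of $c\,m|_{[0,1]^2}$ under $(y,v)\mapsto(y,v,I_y)$.

{\em Step 2: uniform convergence.} Suppose that $(y,v)$ is good, $y_n\to y$, and $\pi_n^{y_n}\to I_y$ at positive rational times. We claim that the convergence is locally uniform. Let $s_n\to s\ge0$, and choose rationals $t>s$ and $x_1<I_y(t)<x_2$. Lemma \ref{lem:mono} and Theorem \ref{thm:DV} show that all limit points of $\pi_n^{y_n}(s_n)$ lie between $\gamma_{y,(x_1,t)}(s)$ and $\gamma_{y,(x_2,t)}(s)$. If $s=0$, both bounds equal $y$. If $s>0$, let $t\downarrow s$ and $x_1,x_2\to I_y(s)$; then both bounds tend to $I_y(s)$ by equicontinuity. This proves the claim.

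Now let
\[
\Xi^y_n(t)=(U^y)^{-5/6}\big(\pi^y_n(t)-y-V^y_nt\big),
\]
and note that $U^y\to1$ uniformly on $\{0<V_n^y\le1\}$. If the limit of $M_n$ is nonzero, apply Skorokhod's representation to the normalized measures and use the claim. We obtain
\begin{equation}\label{eq:as}
2n^{1/3}\int_0^11_{\{0<V^y_n\le1\}}F(\Xi^y_n)\,dy\to c\int_{[0,1]^2}F\big(t\mapsto I_y(t)-y-vt\big)\,m(dy\,dv).
\end{equation}
If the limit of $M_n$ is zero, this is trivial.

{\em Step 3: expectations.} By translation invariance, $(U^y,\Xi^y_n)$ has the law of $(U,\Xi_n)$. The two sides of (\ref{eq:as}) thus have expectations
\[
4|J_n(1)|^{-1}\E[F(\Xi_n);U\in J_n(1)]\qquad\mbox{and}\qquad4\Phi'(1)\,\E F(\Xi).
\]
For $F=1$, the first converges to the second because $\Phi$ is differentiable. Fatou's lemma, applied to both $F$ and $1-F$, then gives (\ref{eq:local}) along our subsequence. The original sequence was arbitrary, so (\ref{eq:local}) holds.
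\end{pf}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\la,\mu\ge0$ and $\la\mu<1$. Let the sources and sinks be deterministic, or random and independent of the $\alpha$-points, with
\[
\limsup_{z\to\infty}N^+(z)/z\le\la,\qquad\limsup_{s\to\infty}N^-(s)/s\le\mu\qquad\mbox{almost surely.}
\]
Let $X$ be the second class particle or the dual second class particle. Let $\mathcal E$ be the event that $X_t/t$ converges to a limit $U\in(\mu^2,\la^{-2})$.

(i) Almost surely outside $\mathcal E$, either $\limsup X_t/t\le\mu^2$ or $\liminf X_t/t\ge\la^{-2}$.

(ii) Conditionally on any event $A\subset\mathcal E$ of positive probability,
\[
\left(\frac{X_{nt}-Unt}{2U^{5/6}n^{2/3}}\right)_{t\ge0}\stackrel{\rm d}{\longrightarrow}\ \Xi\qquad\mbox{in }D[0,\infty),\quad n\to\infty.
\]
\end{thm}

Part (i) is essentially contained in \ct{Cator and Pimentel}{2013}. We include it to show that (ii) covers every trajectory that stays inside the fan.\medskip

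\begin{pf}
Fix $\mu^2<u_0<u_1<u_2<u_3<\la^{-2}$ and $\eps>0$. By a far point we mean a point $p=(x,t)$ with $x/t\in[u_1,u_2]$ and $t$ beyond a suitable finite random time.

The semi-infinite longest path from the origin with direction $u_0$ passes to the left of every far point $p$. It therefore meets every longest path from $(0,s)$ to $p$, and (\ref{eq:cross}) gives
\[
L(0,0;p)-L(0,s;p)\ge G^{u_0}((0,0),(0,s)).
\]
The right side is asymptotic to $\sqrt{u_0}\,s$, and $\sqrt{u_0}>\mu$. So for every sufficiently large deterministic $\tau$, with probability at least $1-\eps$ the maximum defining $H^-(p)$ is attained at some $s\le\tau$, for all far $p$. On this event
\begin{equation}\label{eq:restart}
H^\pm(p)=\max_{0\le z\le x}\{H^\pm(z,\tau)+L(z,\tau;p)\}.
\end{equation}
Since $L(0,0;z,\tau)=o(z)$, we have $\limsup H^\pm(z,\tau)/z\le\la$. The same crossing argument, with the path from $(0,\tau)$ in direction $u_3$, gives
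\[
L(0,\tau;p)-L(z,\tau;p)\ge G^{u_3}((0,\tau),(z,\tau))\sim u_3^{-1/2}z,
\]
and $u_3^{-1/2}>\la$. Hence there are a deterministic $R$ and an event $\mathcal G$ of probability at least $1-2\eps$ on which (\ref{eq:restart}) holds with $z$ restricted to $[0,R]$, for all far $p$.

Let $\mathcal F_\tau$ be generated by the sources, the sinks, and the $\alpha$-points up to time $\tau$. By Lemma \ref{lem:mono}, the functions $H^\pm(\cdot,\tau)$ on $[0,R]$ form a finite datum, which is $\mathcal F_\tau$-measurable. Run it with the $\alpha$-points after time $\tau$, and denote the resulting objects by $\tilde X$, $\tilde U$ and $\tilde\Xi_n$. On $\mathcal G$, the points of $[u_1,u_2]$ nearest to $X_t/t$ and to $\tilde X_{t-\tau}/t$ coincide for large $t$, and so they converge by Lemma \ref{lem:speed}. As $\eps$, $u_1$ and $u_2$ are arbitrary, this proves (i).

Let $0\le g\le1$ be continuous with compact support in $(u_1,u_2)$, and set $g(U)=0$ outside $\mathcal E$. On $\mathcal G$ we have $g(U)=g(\tilde U)$. Where this value is nonzero, $U=\tilde U$ and $X_t=\tilde X_{t-\tau}$ for large $t$, so that
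\begin{equation}\label{eq:close}
\sup_{t\ge0}\big|\Xi_n(t)-\tilde\Xi_n((t-\tau/n)_+)\big|\to0.
\end{equation}
Let $A\in\mathcal F_s$ for some $s$, and choose $\tau\ge s$. Lemma \ref{lem:finite}, applied conditionally on $\mathcal F_\tau$, shows that $\E[1_Ag(\tilde U)(F(\tilde\Xi_n)-\E F(\Xi))]\to0$ for every continuous $F$ with values in $[0,1]$. Because $\Xi$ is continuous, the small time shift and the error in (\ref{eq:close}) do not affect this convergence. Letting $\eps\downarrow0$, we get
\[
\E\big[1_A\,g(U)\,(F(\Xi_n)-\E F(\Xi))\big]\to0.
\]
By approximation in $L^1$, this extends from $\bigcup_s\mathcal F_s$ to all events $A$. Finally, let $g$ increase to the indicator of $(\mu^2,\la^{-2})$.
\end{pf}

\begin{cor}
Let the sources and sinks be independent Poisson processes with intensities $\la$ and $\mu$, where $\la\mu<1$. If $\mu>0$, then for the second class particle $(U,\Xi_n)$ converges in distribution to $(U,\Xi)$, with $\Xi$ independent of $U$. If $\la>0$, the same holds for the dual particle and its speed $U'$. For $\mu^2<u<\la^{-2}$,
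\[
P(U>u)=\frac{u^{-1/2}-\la}{1/\mu-\la},\qquad P(U'>u)=\frac{1/\la-u^{1/2}}{1/\la-\mu}.
\]
\end{cor}

\begin{pf}
The displayed laws are those of \ct{Cator and Dobrynin}{2006}. They give full mass to the open fan, so $P(\mathcal E)=1$ by Theorem \ref{thm:main}(i). Apply part (ii) to events determined by the speed.
\end{pf}

\section{Comparison with the stationary case}

Let $\cA(z)=\cL(0,0;z,1)+z^2$ be the Airy process, and let $B$ be an independent two-sided Brownian motion with variance 2. In the units used above, the position of a second class particle in equilibrium is described by
\[
\Gamma=\mathop{\rm argmax}_z\,\{\cA(z)-z^2+B(z)\}.
\]
Its density is the scaling function of \ct{Pr\"ahofer and Spohn}{2004}; see also \ct{Rahman and Vir\'ag}{2021}. We will compare the tails of $\Gamma$ and $\Xi(1)$, using four known facts.

\medskip\noindent{\bf (A)} \ct{Dauvergne and Zhang}{2021}. For $x_1\le x_2$, let $S(y;x_1,x_2)$ be the largest total $\cL$-length of two paths from $(y,0)$ to $(x_1,1)$ and $(x_2,1)$ that are disjoint at intermediate times. Then $S$ is continuous. Put
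\[
\cA_1(y,x)=\cL(y,0;x,1)+(x-y)^2,\qquad\cA_2(y,x)=S(y;x,x)-\cL(y,0;x,1)+(x-y)^2.
\]
With either variable fixed, these are distributed as the top two lines of the stationary Airy line ensemble. By Corollary 1.3 of \ct{Dauvergne}{2024}, their increments over a distance $d\le1$ are sub-Gaussian on the scale $\sqrt d$. Chaining on unit squares then gives, for fixed $K$ and $\eps$,
\begin{equation}\label{eq:mod}
P\Big(\max_{i=1,2}\ \sup_{y\in[0,1],\,x\in[0,Kr]}|\cA_i(y,x)-\cA_i(0,x)|>\eps r^2/4\Big)\le Ce^{-r^4/C}.
\end{equation}
The same increment bound, the Tracy--Widom and Gaussian tails, and a union bound over unit intervals give the standard estimate
\begin{equation}\label{eq:crude}
P(|\Gamma|>r)\le Ce^{-r^3/C}.
\end{equation}

\noindent{\bf (B)} On an enlarged probability space, $\cA_2(0,\cdot)\le\tilde\cA$, where $\tilde\cA$ is an Airy process independent of $\cA=\cA_1(0,\cdot)$. This is a form of the van den Berg--Kesten inequality, as used by \ct{Ganguly and Hegde}{2022}. To see it, condition on the top one of $N$ non-intersecting Brownian bridges. By the monotone coupling of \ct{Corwin and Hammond}{2014}, the others can be placed below $N-1$ non-intersecting bridges with no ceiling, and these are independent of the top bridge. Now let the endpoints merge and take the edge scaling limit, which is the same for $N$ and $N-1$ bridges.

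\medskip\noindent{\bf (C)} \ct{Das and Tsai}{2024}. In $C[0,K]$, the processes $r^{-2}\cA(r\,\cdot)$ satisfy a large deviation principle with speed $r^3$ and good rate function
\[
J(g)=\tfrac23g(0)^{3/2}+\tfrac23g(K)^{3/2}+\int_0^K\big(\tfrac14g'^2+g\big)
\]
for absolutely continuous $g\ge0$, and $J(g)=\infty$ otherwise. This is the energy $\frac14\int(f'^2-4z^2)\,dz$ of $f=g-z^2$, minimized outside $[0,K]$. By Schilder's theorem, $r^{-2}B(r\,\cdot)$ has rate function $\frac14\int\beta'^2$ at the same speed.

\medskip\noindent{\bf (D)} \ct{Das, Dauvergne and Vir\'ag}{2024}. Take $j$ disjoint line segments running from time 0 to time 1, and $s>0$. Let $e(y,x)$ be the supremum, over paths $\gamma$ from $(y,0)$ to $(x,1)$, of $s^2$ times the time spent on the segments minus $\int_0^1\gamma'^2$. The probability that $r^{-2}\cL(ry,0;rx,1)$ lies in a given neighborhood of $e$, for uniform convergence on compact sets, is at least $\exp(-(\frac43js^3+o(1))r^3)$.

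\begin{thm}\label{thm:tail}
We have
\[
\lim_{r\to\infty}r^{-3}\log P(\Xi(1)>r)=-\frac8{25},\qquad
\lim_{r\to\infty}r^{-3}\log P(\Gamma>r)=-\frac8{27}.
\]
In particular, $\Xi(1)$ is nondegenerate and its law is not that of $\Gamma$.
\end{thm}

The second limit is included for comparison, and we claim no novelty for it. It agrees with the numerical value $0.295$ of Pr\"ahofer and Spohn; see also \ct{Tassopoulos and Sarkar}{2026} for related estimates on geodesics.\medskip

\begin{pf}
By (\ref{eq:crude}), we can fix $K>2$ such that $P(|\Gamma|>Kr-2)\le e^{-r^3}$ for large $r$.

{\em Upper bounds.} We start with two deterministic inequalities. Note that $\frac14g'^2+g\ge\sqrt g\,|g'|$, and that $\frac23a^{3/2}\ge sa-\frac13s^3$ for $a,s\ge0$. So for $0\le x\le z\le K$,
\begin{equation}\label{eq:J}
J(g)\ge s\,(g(x)+g(z))-\tfrac23s^3+\tfrac14\int_x^zg'^2.
\end{equation}
Next suppose that $g\ge0$, $z\in[1,K]$, and
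\begin{equation}\label{eq:max}
g(z)-z^2+\beta(z)\ge g(w)-w^2+\beta(w)-\eps\qquad\mbox{for all }w\in[0,1].
\end{equation}
Drop $g(w)$ and integrate over $w\in[0,\ell]$, where $\ell\le1$. This yields
\[
\int_0^z(w\wedge\ell)\beta'(w)\,dw\ge\ell z^2-\tfrac13\ell^3-\ell g(z)-\eps.
\]
Since $\frac14\beta'^2\ge(w\wedge\ell)\beta'-(w\wedge\ell)^2$, it follows that
\begin{equation}\label{eq:beta}
\tfrac14\int\beta'^2\ge\psi_\ell(z)-\ell g(z)-\eps,\qquad\psi_\ell(z)=\ell z^2-\ell^2z+\tfrac13\ell^3.
\end{equation}

If $r<\Gamma\le Kr$, the rescaled pair $(\cA,B)$ lies in the closed set of pairs $(g,\beta)$ satisfying (\ref{eq:max}) for some $z\in[1,K]$, with $\eps=0$. Add (\ref{eq:J}) and (\ref{eq:beta}), with $x=z$, $s=1/3$ and $\ell=2/3$. The rate on this set is at least $\psi_{2/3}(1)-2/81=8/27$, which is the upper bound for $\Gamma$.

For $\Xi$, let $E_r$ be the event that $I_y(1)>r$ for some good $(y,v)\in(0,1)^2$. The mass $m([0,1]^2)$ is a difference of two Gaussian variables, so it has all moments. By Definition \ref{def:Xi} and H\"older's inequality, $P(\Xi(1)>r)\le C_qP(E_r)^{1-1/q}$ for every $q>1$. It therefore suffices to bound $P(E_r)$.

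On $E_r$, take such a point $(y,v)$ and put $\xi=I_y(1)$. By Lemma \ref{lem:I}(i), $S(y;x_1,x_2)=\cL(y,0;x_1,1)+\cL(y,0;x_2,1)$ for rational $x_1<\xi<x_2$. By continuity,
\begin{equation}\label{eq:touch}
\cA_2(y,\xi)=\cA_1(y,\xi).
\end{equation}
Write $W_1(z,1)-W_1(0,1)=B(z)+2z$. Then $B$ is independent of the landscape between times 0 and 1. Let $Z_y$ be the largest maximizer of $\cL(y,0;z,1)+B(z)+2z$. By Theorem \ref{thm:facts}(iv), the point $(Z_y,1)$ lies on $\gamma_{y,(T,T)}$ for large rational $T$. Since $(T,T)$ is a right point, $Z_y\ge\xi$. Also $Z_y\le Z_1$ by (\ref{eq:cross}), and $Z_1$ is distributed as $\Gamma+2$.

Discard the event $\{Z_1>Kr\}$ and the event in (\ref{eq:mod}). Let $g,\tilde g,\beta$ be the rescaled versions of the independent processes $\cA,\tilde\cA,B$. Terms linear in $z$ are $O(r)$ on $[0,Kr]$, and so are negligible on the scale $r^2$. For large $r$, by (\ref{eq:touch}) and (B), the numbers $x=\xi/r$ and $z=Z_y/r$ satisfy
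\[
1\le x\le z\le K,\qquad\tilde g(x)\ge g(x)-\eps,\qquad\mbox{and (\ref{eq:max})}.
\]
The triples $(g,\tilde g,\beta)$ admitting such $x$ and $z$ form a closed set. Take $s=1/5$ and $\ell=4s$. Using (\ref{eq:J}) and $\frac14g'^2\ge3sg'-9s^2$, we find on this set
\begin{align*}
J(\tilde g)&\ge2s\,g(x)-\tfrac23s^3-\eps,\\
J(g)&\ge4s\,g(z)-2s\,g(x)-\tfrac23s^3-9s^2(z-1).
\end{align*}
When we add (\ref{eq:beta}), all values of $g$ cancel. The total rate is at least
\[
\psi_{4/5}(z)-\tfrac4{375}-\tfrac9{25}(z-1)-2\eps.
\]
This is increasing for $z\ge1$, and equals $8/25-2\eps$ at $z=1$. Letting $\eps\downarrow0$ gives the upper bound for $\Xi(1)$.

{\em Lower bounds.} Let $j\in\{1,2\}$ and $s=1/(2j+1)$, and fix a small $\eps>0$ and $0<\delta<\eps$. In (D), use the segment from $(0,0)$ to $(1,1)$. If $j=2$, use also its translate by $(\delta,0)$. Put
\[
f(z)=\sup_{0\le t<1}\Big\{(s^2-1)t-\frac{(z-t)^2}{1-t}\Big\}=-z^2+(s-|z-1|)_+^2.
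\]
Splitting a path at its last visit to the segments shows that
\[
f(z)\le e(0,z)\le\max(f(z),f(z-\delta)).
\]
Let $\beta$ be the continuous function that vanishes on $(-\infty,0]$, equals $-f$ on $[0,1]$, has slope 5 on $[1,1+\eps]$, and is constant afterwards. Then $f+\beta\le0$ on $(-\infty,1]$, while $(f+\beta)(1+\eps)\ge2\eps$. So for small $\delta$, the value of $e(0,\cdot)+\beta$ at $1+\eps$ strictly exceeds its maximum over $[-K,1+\delta]$. This remains true in a neighborhood of $(e,\beta)$.

By (D) and Schilder's theorem, the rescaled pair $(\cL,B)$ lies in any given neighborhood of $(e,\beta)$ with probability at least $\exp(-(\kappa_j+7\eps)r^3)$ for large $r$, where
\[
\kappa_j=\tfrac43js^3+\tfrac13(1-s)^3+s(1-s)^2,\qquad\kappa_1=\tfrac8{27},\quad\kappa_2=\tfrac8{25}.
\]
After discarding the negligible event $\{\Gamma<-Kr\}$, we have $\Gamma>(1+\delta)r$ there. With $j=1$, this proves the lower bound for $\Gamma$.

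Now let $j=2$. We have $e(y,x)\le s^2-(x-y)^2$, with equality at $(0,1)$ and at $(\delta,1+\delta)$. Therefore
\begin{equation}\label{eq:quad}
e(0,1)+e(\delta,1+\delta)-e(0,1+\delta)-e(\delta,1)\ge2\delta^2.
\end{equation}
Take $B(z)=W_0(z,1)-W_0(0,1)$. Let $r$ be rational, and put $p=(r,1)$, $b=\delta r$ and $D=W_0-W_p$. If $\Gamma\ge r+b$, then Theorem \ref{thm:facts}(iv) and (\ref{eq:cross}) give
\[
W_0(b)-W_0(0)\ge\cL(b,0;\Gamma,1)-\cL(0,0;\Gamma,1)\ge\cL(b,0;r+b,1)-\cL(0,0;r+b,1).
\]
Combining this with (\ref{eq:quad}), and taking the neighborhood small enough, we get for large $r$
\begin{equation}\label{eq:D}
P\big(D(b)-D(0)\ge\delta^2r^2\big)\ge\exp(-(\kappa_2+8\eps)r^3).
\end{equation}

It remains to express the increase of $D$ through interfaces. For a sufficiently negative rational $w$, the quasi-convex function $W_w-W_p$ is smaller at $b+1$ than at $b$, and hence nonincreasing on $[0,b]$. On this interval, then,
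\[
dD\le d(W_0-W_w)=m(dy\times(w,0]).
\]
Moreover, $dD$ vanishes on the open set where $D$ is locally constant. By Lemma \ref{lem:I}, that set contains $y$ whenever $(y,v)$ is good, $v<0$ and $I_y(1)<r$. Hence
\[
D(b)-D(0)\le m\{(y,v):0\le y\le b,\ v<0,\ I_y(1)\ge r\}.
\]
By (\ref{eq:palm}), the right side has expectation
\[
2\int_0^b\E(\Xi(1)+y-r)_+\,dy\le2b\,\|\Xi(1)\|_q\,P\big(\Xi(1)>(1-\delta)r\big)^{1-1/q}.
\]
The norm is finite for every $q>1$, by the upper bound and symmetry. Compare this with (\ref{eq:D}) and let $r\to\infty$. Then let $q\to\infty$, $\delta\downarrow0$ and $\eps\downarrow0$ to obtain the lower bound for $\Xi(1)$.
\end{pf}

The proof shows where the difference between the two constants comes from. In equilibrium, a large displacement is produced by the Brownian profile together with one unusually long path. In the fan the particle runs between two disjoint geodesics, and both have to be unusually long. We have not found a closed formula for the density of $\Xi(1)$. Our arguments also depend on longest paths, so they leave open whether $\Xi$ is the limit for ASEP and for the stochastic six-vertex model.

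\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aldous, D. and Diaconis, P. (1995). Hammersley's interacting particle process and longest increasing subsequences. {\em Probab. Theory Related Fields} 103.

Basu, R., Ganguly, S. and Hammond, A. (2021). Fractal geometry of Airy$_2$ processes coupled via the Airy sheet. {\em Ann. Probab.} 49.

Bates, E., Ganguly, S. and Hammond, A. (2022). Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. {\em Electron. J. Probab.} 27.

Bufetov, A. and Dordzhiev, A. (2026). Second-class particle in ASEP. Rarefaction fan. arXiv:2611.23191.

Busani, O., Sepp\"al\"ainen, T. and Sorensen, E. (2024). The stationary horizon and semi-infinite geodesics in the directed landscape. {\em Ann. Probab.} 52.

Cator, E. and Dobrynin, S. (2006). Behavior of a second class particle in Hammersley's process. arXiv:math/0605199.

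Cator, E. and Pimentel, L.P.R. (2012). Busemann functions and equilibrium measures in last passage percolation models. {\em Probab. Theory Related Fields} 154.

Cator, E. and Pimentel, L.P.R. (2013). Busemann functions and the speed of a second class particle in the rarefaction fan. {\em Ann. Probab.} 41.

Coletti, C. and Pimentel, L.P.R. (2007). On the collision between two PNG droplets. {\em J. Stat. Phys.} 126.

Corwin, I. and Hammond, A. (2014). Brownian Gibbs property for Airy line ensembles. {\em Invent. Math.} 195.

Das, S., Dauvergne, D. and Vir\'ag, B. (2024). Upper tail large deviations of the directed landscape. arXiv:2405.14924.

Das, S. and Tsai, L.-C. (2024). Solving marginals of the LDP for the directed landscape. arXiv:2405.17041.

Dauvergne, D. (2023). The 27 geodesic networks in the directed landscape. arXiv:2302.07802.

Dauvergne, D. (2024). Wiener densities for the Airy line ensemble. {\em Proc. London Math. Soc.} 129.

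Dauvergne, D., Ortmann, J. and Vir\'ag, B. (2022). The directed landscape. {\em Acta Math.} 229.

Dauvergne, D., Sarkar, S. and Vir\'ag, B. (2022). Three-halves variation of geodesics in the directed landscape. {\em Ann. Probab.} 50.

Dauvergne, D. and Vir\'ag, B. (2021). The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

Dauvergne, D. and Zhang, L. (2021). Disjoint optimizers and the directed landscape. arXiv:2102.00954.

Drillick, H. and Haunschmid-Sibitz, L. (2024). The stochastic six-vertex model speed process. arXiv:2408.10186.

Ferrari, P.A. and Kipnis, C. (1995). Second class particles in the rarefaction fan. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 31.

Ferrari, P.A. and Martin, J.B. (2009). Multiclass Hammersley--Aldous--Diaconis process and multiclass-customer queues. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 45.

Ganguly, S. and Hegde, M. (2022). Sharp upper tail estimates and limit shapes for the KPZ equation via the tangent method. arXiv:2208.08922.

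Groeneboom, P. (2002). Hydrodynamical methods for analyzing longest increasing subsequences. {\em J. Comput. Appl. Math.} 142.

Hammersley, J.M. (1972). A few seedlings of research. {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 1.

Pr\"ahofer, M. and Spohn, H. (2004). Exact scaling functions for one-dimensional stationary KPZ growth. {\em J. Stat. Phys.} 115.

Rahman, M. and Vir\'ag, B. (2021). Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.

Tassopoulos, P. and Sarkar, S. (2026). The starting point of a directed geodesic is special. arXiv:2609.39675.

W\"uthrich, M.V. (2002). Asymptotic behaviour of semi-infinite geodesics for maximal increasing subsequences in the plane. In {\em In and Out of Equilibrium}, Birkh\"auser.

}
\end{document}
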